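\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Salt}{\mathcal{S}_{\rm alt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A universal bound for alternating surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unknotting crossings in alternating diagrams give rise to a class $\D$ of knots, each with an interval of alternating surgery slopes. Baker, Kegel and McCoy bounded the denominators of the alternating slopes of any other knot by a constant depending on the geometry of its exterior. We show that $24$ is a bound for all knots at once. In particular, a knot outside $\D$ has at most $361$ alternating slopes. The main tool is a rigidity theorem: two knots are isotopic if they share a $p/q$-surgery in which their duals are homologous, provided that $q\geq 3$ and $|p|\geq 25(2g-1)$, where $g$ is the larger genus. We also give applications to characterizing slopes of L-space knots and to surgeries on asymmetric knots.
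\end{abstract}

\maketitle

\section{Introduction}

Let $\Salt(K)$ be the set of \textbf{alternating surgery slopes} of a knot $K\subset S^3$, that is, of those $p/q$ for which $S^3_{p/q}(K)$ is the double branched cover of an alternating link. The basic examples come from the Montesinos trick. If $c$ is an unknotting crossing in an alternating diagram, then the double branched cover of the complement of a ball around $c$ is the exterior of a knot in $S^3$. The L-space knots obtained in this way form the class $\D$.

Baker, Kegel and McCoy \cite[Theorem~1.2]{BKM} attach an integer $N$, determined by the Alexander polynomial, to each non-trivial knot $K$ with positive alternating surgeries. They prove that $\Salt(K)$ is $[N-1,N]\cap\Q$ or $[N-1,N+1]\cap \Q$ when $K\in\D$. When $K\notin\D$, they prove that $\Salt(K)$ lies in $[N-1,N+1]$ and that its denominators are bounded by a computable constant $Q(K)$. Our main result removes the dependence on $K$.

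\begin{thm}\label{thm:main}
Let $K$ be a non-trivial knot with an alternating surgery slope $p/q>0$. If $q\geq 25$, or more generally if $p\geq 25(2g(K)-1)$, then $K\in\D$.
\end{thm}

\begin{cor}\label{cor:structure}
Let $K\notin\D$ be a non-trivial knot with positive alternating surgeries. Then
\[
\Salt(K)\subseteq\{p/q\in[N-1,N+1] \mid q\leq 24\},
\]
and so $|\Salt(K)|\leq 361$.
\end{cor}

\subsection{Knots with homologous duals}
The \textbf{dual knot} $K^*\subset S^3_{p/q}(K)$ is the core of the surgery solid torus. Theorem~\ref{thm:main} rests on the following statement, which involves neither alternating links nor L-spaces.

\begin{thm}\label{thm:rigidity}
Let $K$ and $K'$ be non-trivial knots of genus at most $g$, and let $p/q$ satisfy $q\geq 3$ and $|p|\geq 25(2g-1)$. If an orientation-preserving homeomorphism $S^3_{p/q}(K')\to S^3_{p/q}(K)$ takes the homology class $[K'^*]$ to $\pm[K^*]$, then $K$ and $K'$ are isotopic.
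\end{thm}

For some values of $p$ the linking form makes the homological hypothesis automatic. Recall that $p/q$ is \textbf{characterizing} for $K$ if no other knot has the same oriented $p/q$-surgery.

\begin{cor}\label{cor:char}
Let $K$ be a non-trivial L-space knot and let $p/q\geq 2g(K)-1$. If $q\geq 25$ and $p$ is an odd prime power or twice an odd prime power, then $p/q$ is characterizing for $K$.
\end{cor}

\subsection{Surgeries on asymmetric knots}
The same method applies to branched covers of arbitrary links.

\begin{thm}\label{thm:dbc}
Let $K$ be a hyperbolic knot. If $S^3_{p/q}(K)$ is the double branched cover of a link in $S^3$ and $|p|\geq 25(2g(K)-1)$, then $K$ is strongly invertible.
\end{thm}

In particular, every quasi-alternating surgery slope of an asymmetric hyperbolic L-space knot has denominator at most $24$.

\subsection{Comparison with previous work}
McCoy showed that each non-integer alternating surgery is also a surgery on a knot in $\D$ \cite{Mc15}. The constant $Q(K)$ of \cite{BKM} comes from combining this with a theorem on common surgeries. That theorem, like the work on characterizing slopes in \cite{La,Mc19,So,SW}, recognizes a dual knot as the shortest geodesic or as an exceptional fibre of very high order. The resulting constants depend on the systoles and Seifert invariants in the knot exteriors, and they are unbounded. For general surgeries no uniform constant exists, since every slope fails to be characterizing for some knot \cite{HPW}.

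We recognize the dual knot by its homology class instead. If two duals are distinct but homologous, then the difference of their Seifert surfaces is divisible by $p$ in the homology of the link exterior. We show that the quotient has Thurston norm less than one, so that it is represented by annuli.

The observation that a knot of small rational genus is a short geodesic is due to Calegari and Gordon \cite{CG}, and Proposition~\ref{prop:short} follows their argument. Bounding intersections with a geodesic by area in a tube is a standard device; see \cite{Han} for a use with the Thurston norm. For knots of small rational genus in lens spaces, see \cite{Ba,GN}. To match the homology classes in the alternating case we use Greene's work on Conway mutation \cite{Gr}.

\subsection{The conjectural picture}
It is conjectured that $\Salt(K)\subseteq\{N-1,N\}$ whenever $K\notin\D$ \cite[Conjecture~1.8]{BKM}. We do not prove this. The slopes with $2\leq q\leq 24$ and the integer slope $N+1$ remain open in general. The constant $25$ is dictated by the Hodgson--Kerckhoff filling theorem, which we need in order to identify the isotopy class of the dual knot.

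\subsection*{Conventions}
Slopes are in lowest terms with $q\geq1$, and $\cong$ denotes orientation-preserving homeomorphism. An L-space knot is one with a positive L-space surgery. If it is non-trivial, its L-space slopes are those with $p/q\geq 2g(K)-1$ \cite{OS11}. We write $X_K$ for the exterior of $K$ and $\mu_K$ for its meridian. In $H_1(S^3_{p/q}(K))=\Z/p$ we have $[\mu_K]=\pm q[K^*]$.

\section{Short geodesics and the Thurston norm}\label{sec:norm}

Let $x$ denote the Thurston norm on $H_2(M,\partial M)=H^1(M)$. We need two facts about it.
\begin{itemize}
\item If a proper map of a connected oriented surface $P$ with $\chi(P)<0$ represents $nz$, where $n\geq1$, then $n\,x(z)\leq|\chi(P)|$ \cite[Corollary~6.18]{Ga}.
\item If an irreducible manifold is cut along incompressible tori, then the norm of a class is the sum of the norms of its restrictions to the pieces \cite[Proposition~3.5]{EN}.
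\end{itemize}
Let $J$ be a non-trivial knot and let $X_0,\dots,X_m$ be the JSJ pieces of $X_J$, with $\partial X_J\subset X_0$. Represent the restriction to $X_j$ of a generator of $H^1(X_J)$ by a norm-minimizing surface $F_j$ whose components are essential and homologically non-trivial. No component is closed, because $X_j\subset S^3$. By the second fact,
\begin{equation}\label{eq:additive}
\sum_j|\chi(F_j)|=2g(J)-1.
\end{equation}

\subsection{Short geodesics}
\begin{defi}
A simple closed geodesic in a hyperbolic $3$-manifold is \textbf{short} if it has length at most $0.157$ and an embedded tube of radius $0.658$.
\end{defi}

\begin{thm}[Hodgson--Kerckhoff]\label{thm:HK}
Fill one cusp of an orientable finite-volume hyperbolic $3$-manifold along a slope of normalized length greater than $7.5832$. Then the result is hyperbolic, and the core of the filling is isotopic to a short geodesic.
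\end{thm}

This is \cite[Theorems~1.1 and~1.2]{HK} together with the estimates of \cite[\S5]{HK}, which give tube radius at least $\operatorname{arctanh}(1/\sqrt3)=0.6584\ldots$ and length at most $0.15602$. See \cite[\S5]{FPS} for the version in which further cusps are left unfilled.

\begin{prop}\label{prop:short}
Suppose that $X_0$ is hyperbolic and $|p|\geq 25(2g(J)-1)$. Then $X_0(p/q)$ is hyperbolic and $J^*$ is isotopic to a short geodesic in it.
\end{prop}
\begin{proof}
The maximal cusp at $\partial X_J$ has boundary area $A\geq2\sqrt3$ \cite[Theorem~1.2]{GHMTY}. The boundary curves of an essential surface $P$ on this cusp have total length at most $6|\chi(P)|$ \cite[Theorem~5.1]{Ag}. Applying this to $F_0$, we find that the longitude $\lambda$ has length $\ell(\lambda)\leq 6(2g(J)-1)$. The slope $p/q$ meets $\lambda$ in $|p|$ points, so $\ell(p/q)\ell(\lambda)\geq|p|A$. Hence
\[
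\frac{\ell(p/q)}{\sqrt A}\geq\frac{|p|\sqrt A}{6(2g(J)-1)}\geq\frac{25\sqrt{2\sqrt3}}{6}>7.75,
\]
and Theorem~\ref{thm:HK} applies.
\end{proof}

\begin{lem}\label{lem:apart}
Two distinct short geodesics $\gamma$ and $\gamma'$ in an orientable hyperbolic $3$-manifold are at distance greater than $0.9$.
\end{lem}
\begin{proof}
Let $\tilde\gamma\subset\mathbb H^3$ be a lift of $\gamma$ and let $\phi$ generate its stabilizer. The flat torus at distance $0.9$ from the core of $\mathbb H^3/\langle\phi\rangle$ has area at most $0.157\,\pi\sinh 1.8<1.452$. It therefore contains an essential loop of length at most
\[
\big(2\cdot1.452/\sqrt3\big)^{1/2}<1.3.
\]
The meridian has length $2\pi\sinh0.9>6$, so this loop represents $\phi^k$ for some $k\neq0$. Displacement increases with distance from the axis. Thus $\phi^k$ moves every point within $0.9$ of $\tilde\gamma$ by less than $1.3$.

Suppose that a lift $\tilde\gamma'$ of $\gamma'$ contains such a point. Distinct lifts of $\gamma'$ are at least $1.316$ apart, so $\phi^k$ preserves $\tilde\gamma'$. Then $\tilde\gamma'=\tilde\gamma$, a contradiction.
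\end{proof}

\subsection{The effect of drilling}
Next we bound the growth of the Thurston norm when short geodesics are removed.

\begin{lem}\label{lem:drill}
Let $W$ be a compact oriented $3$-manifold with finite-volume hyperbolic interior. Let $\Gamma\subset W$ be a union of short geodesics, with exterior $W_\Gamma$. Let $P$ be a compact connected oriented surface with $\partial P\neq\emptyset$ and $\chi(P)<0$, and let $f\colon(P,\partial P)\to(W,\Gamma\cup\partial W)$ be a map. Then the class
\[
z=f_*[P]\in H_2(W,\Gamma\cup\partial W)=H_2(W_\Gamma,\partial W_\Gamma)
\]
satisfies $x(z)\leq 11|\chi(P)|$.
\end{lem}
\begin{proof}
View $W$ as the complete manifold truncated along a union $U$ of horocusps at distance more than $1$ from $\Gamma$. Fix $\varepsilon>0$. Since $\pi_1(P)$ is residually finite, there is a connected cover $\tilde P\to P$, of some degree $n$, with $b\leq\varepsilon n$ boundary components. Triangulate $\tilde P$ with one vertex on each boundary component and no other vertices. This uses $2n|\chi(P)|+b$ triangles.

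Straighten the triangles to obtain a map $\tilde f$ from $\tilde P$ to the complete manifold, of area at most $\pi n(2|\chi(P)|+\varepsilon)$. The components of $\Gamma\cup U$ lift to convex sets, so $\partial\tilde P$ stays in $\Gamma\cup U$ during the straightening. Choose $R\in[0.449,0.45]$ so that $\tilde f$ is transverse, on every simplex, to the boundary of the $R$-neighbourhood $V$ of $\Gamma$. By Lemma~\ref{lem:apart}, $V$ is a disjoint union of embedded tubes. Note that $\cosh R-1>1/10$.

Let $E$ be a component of $\tilde f^{-1}(V)$, mapping to the tube $V_i$. We redefine $\tilde f$ on $E$ to take values in the torus $\partial V_i$, without changing it on $\partial E\setminus\partial\tilde P$. The only obstruction lies in $H^2(E,\partial E\setminus\partial\tilde P;\Z^2)$. This group vanishes if $E$ contains a component of $\partial\tilde P$. Otherwise the obstruction is $\tilde f_*[\partial E]\in H_1(\partial V_i)$, which is $d$ times the meridian for some $d\in\Z$. If $d\neq0$, we first remove an open disc from $E$, after which the obstruction group vanishes.

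To count the discs removed, use cylindrical coordinates on $V_i$ with radius $\rho$ and angle $\theta$. The form $\eta=(\cosh\rho-1)\,d\theta$ is well defined and smooth on $V_i$, and $d\eta=\sinh\rho\,d\rho\wedge d\theta$ has norm one. So if $d\neq0$, then
\[
\operatorname{area}(\tilde f|_E)\geq\Big|\int_{\partial E}\tilde f^*\eta\Big|=2\pi|d|(\cosh R-1)>\frac{\pi}{5}.
\]
Hence at most $5n(2|\chi(P)|+\varepsilon)$ discs are removed.

Finally, retract $U$ onto $\partial W$. We obtain a proper map of a connected surface to $W_\Gamma$. It represents $nz$, since every alteration took place in $V\cup U$. Therefore
\[
n\,x(z)\leq n|\chi(P)|+5n(2|\chi(P)|+\varepsilon).
\]
Divide by $n$ and let $\varepsilon\to0$.
\end{proof}

\subsection{Classes of norm zero}
Let $C$ and $C'$ be disjoint oriented knots in a rational homology sphere $Y$, and let $M$ be the exterior of $C\cup C'$. The boundary map identifies $H_2(M,\partial M)=H_2(Y,C\cup C')$ with
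\[
\{(a,b)\in\Z^2\mid a[C]+b[C']=0\in H_1(Y)\}.
\]
We use these coordinates from now on.

\begin{lem}\label{lem:annulus}
Suppose that the exteriors of $C$ and of $C'$ are exteriors of non-trivial knots in $S^3$. If a class $(s,-s')$ with $s,s'\geq1$ has norm zero, then $M$ contains an annulus joining its two boundary tori whose class is $(a,-b)$, where $a,b\geq1$, $a\mid s$ and $b\mid s'$.
\end{lem}
\begin{proof}
A surface in a non-zero class $(m,0)$ can be capped off by discs and annuli in the neighbourhood of $C'$. The result is homologically non-trivial in the exterior of $C$, where the norm is non-degenerate. Thus $x(m,0)>0$. The classes of norm zero consequently form a subgroup of rank one.

Represent $(s,-s')$ by an embedded surface whose components have $\chi\geq0$ and are homologically non-trivial. The class of each component is a rational multiple of $(s,-s')$. So each component has an essential boundary curve on both tori, and is an annulus. These annuli are disjoint and hence have the same boundary slopes. Their classes therefore agree up to sign, and they sum to $(s,-s')$.
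\end{proof}

This is already enough for Theorem~\ref{thm:dbc}.

\begin{proof}[Proof of Theorem~\ref{thm:dbc}]
By Proposition~\ref{prop:short}, $Y=S^3_{p/q}(K)$ is hyperbolic and we may take $C=K^*$ to be a short geodesic. By the orbifold theorem and Mostow rigidity, the covering involution is conjugate to an isometry $\tau$. It acts on $H_1(Y)$ as $-1$, since $Y/\tau=S^3$.

Suppose that $C'=\tau(C)$ differs from $C$, and orient it so that $[C']=[C]$. Apply Lemma~\ref{lem:drill} to a minimal genus Seifert surface for $K$ and to its image under $\tau$. This gives
\[
|p|\,x(1,-1)\leq x(p,0)+x(0,p)\leq22(2g(K)-1)<|p|.
\]
The norm takes integer values, so $x(1,-1)=0$. By Lemma~\ref{lem:annulus} the distinct geodesics $C$ and $C'$ are freely homotopic, which is impossible.

Thus $\tau$ preserves $C$, and it reverses its orientation because $|p|>2$. It restricts to an involution of $X_K$ acting as $-1$ on $H_1(\partial X_K)$. This extends over the meridional filling to a strong inversion of $K$.
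\end{proof}

\section{Knots with homologous duals}\label{sec:rigidity}

In this section we prove Theorem~\ref{thm:rigidity}. Throughout, $K$, $K'$, $g$ and $p/q$ are as in its statement. We use the given homeomorphism to identify both surgeries with one manifold $Y$, in which $[K^*]=\pm[K'^*]$. Since $q>1$, $Y$ is irreducible \cite{GL87}.

\subsection{Removing a cable}
Write $C_{r,s}(J)$ for the $(r,s)$-cable of $J$, where $s\geq2$ is the winding number and $J$ may be trivial. Its \textbf{cabling slope} is $rs$.

If $K=C_{r,s}(J)$ and $|p-qrs|=1$, then the filled cable space is a solid torus and $Y\cong S^3_{p/(qs^2)}(J)$ \cite[Corollary~7.3]{Go}. If $K$ has no such description, set $J=K$ and $s=1$. In either case let $C=J^*\subset Y$. Define $J'$, $s'$ and $C'$ from $K'$ in the same way.

\begin{lem}\label{lem:cable}
The following hold, as do their analogues for $K'$.
\begin{enumerate}
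\item $[K^*]=\pm s[C]$, where $s$ is coprime to $p$ and $s<|p|/2$.
\item $s(2g(J)-1)\leq 2g-1$.
\item If $J$ is non-trivial and has a cabling slope $n$, then $|p-qs^2n|\geq2$. If moreover $s\geq2$, then $|p-qs^2n|\geq qs-1$.
\end{enumerate}
\end{lem}
\begin{proof}
For $s=1$ these follow from the definitions, so let $s\geq2$. We have $[\mu_J]=s[\mu_K]$, and hence $qs^2[C]=\pm qs[K^*]$. As $p=qrs\pm1$ and $q\geq3$, this gives (1). Part (2) follows from the formula $2g(K)-1=s(2g(J)-1)+|r|(s-1)$. For (3), note that $p-qs^2n=qs(r-sn)\pm1$ and $r\neq sn$.
\end{proof}

\begin{lem}\label{lem:jsj}
If $J$ is non-trivial, then the JSJ tori of $Y$ are those of $X_J$. Moreover, $C$ is isotopic to a short geodesic in a hyperbolic piece of $Y$, or to an exceptional fibre in a Seifert piece fibred over an orientable base.
\end{lem}
\begin{proof}
A surgery with denominator at least three preserves the JSJ tori unless its slope is at distance one from a cabling slope \cite[Proposition~3.6]{So}. Lemma~\ref{lem:cable}(3) excludes this exception. If the outermost piece $X_0$ of $X_J$ is hyperbolic, apply Proposition~\ref{prop:short}. Otherwise $X_0$ is a composing space, a cable space or a torus knot exterior, and its fibre slope is the meridian or a cabling slope. This is at distance at least two from $p/(qs^2)$, so the fibration extends with $C$ as an exceptional fibre.
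\end{proof}

It suffices to prove that
\begin{equation}\label{eq:goal}
J=J'\quad\text{and}\quad s=s'.
\end{equation}
Indeed, if $s=s'\geq2$, then $|p-qrs|=|p-qr's|=1$ forces $r=r'$.

\subsection{The finite case}
\begin{lem}\label{lem:finite}
If $\pi_1(Y)$ is finite, then $K=K'$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:jsj}, each of $J$ and $J'$ is trivial or a torus knot. In the second case $Y$ has three exceptional fibres. So both knots are trivial if $Y$ is a lens space, and neither is trivial otherwise.

In the lens space case, $K=T_{r,s}$ and $K'=T_{r',s'}$, and $rs=r's'$ because $q\geq3$. The two exceptional fibres of $X_K$ are the cores of a genus one Heegaard splitting of $Y$. Up to sign, $[K^*]$ is $s$ times one core and $r$ times the other. The same holds for $K'$, and the splitting is unique up to isotopy \cite{Bo}. Hence $s\equiv\pm s'$ or $s\equiv\pm r'$ modulo $p$. All three numbers are less than $|p|/2$ in absolute value, so $s\in\{s',|r'|\}$ and $K=K'$.

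In the other case let $n$ and $n'$ be the cabling slopes of $J$ and $J'$. The base orbifold of $Y$ is determined by $\pi_1(Y)$ modulo its centre. Its cone orders are the two coprime parameters of $J$ and $|p-qs^2n|$. Lemma~\ref{lem:cable}(3) leaves the following possibilities, in which $m$ is odd.
\[
\begin{array}{c|c|c|c|c}
\text{cone orders}&(2,2,m)&(2,3,3)&(2,3,4)&(2,3,5)\\ \hline
s^2|n|&2m&6&6,\,12&6,\,10,\,15,\,24
\end{array}
\]
In every case $|p-qs^2n|\leq5$. The same applies to $J'$, so $|s^2n-s'^2n'|\leq10/q<4$. It follows that $s^2n=s'^2n'$. Within each column this number determines $s$ and $J$, which proves \eqref{eq:goal}.
\end{proof}

\subsection{The infinite case}
Suppose now that $\pi_1(Y)$ is infinite, so that $J$ and $J'$ are non-trivial. Changing the identification of the two surgeries by a homotopy does not affect the relation $[K^*]=\pm[K'^*]$.

\begin{prop}\label{prop:position}
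The identification can be homotoped to a homeomorphism for which either $C=C'$, or $C$ and $C'$ are disjoint and in the exterior of $C\cup C'$ we have
\[
x(p,0)\leq11(2g(J)-1)\quad\text{and}\quad x(0,p)\leq11(2g(J')-1).
\]
\end{prop}
\begin{proof}
Place $C$ and $C'$ as in Lemma~\ref{lem:jsj}, and isotope so that the two systems of JSJ tori coincide. If $C$ and $C'$ lie in the same piece, we can arrange that the two structures on that piece agree, as follows.
\begin{itemize}
\item For a hyperbolic piece use Mostow--Prasad rigidity, together with Waldhausen's isotopy theorem if there is boundary.
\item A Seifert piece with boundary has, up to isotopy, only one fibration over an orientable base.
\item If $Y$ itself is Seifert fibred, then its base is a sphere and its Euler number is non-zero, since $H_1(Y)$ is finite. So $Y$ is not covered by $S^3$, $S^2\times\mathbb R$ or $T^3$, and the identification is homotopic to a fibre-preserving homeomorphism \cite[Theorem~3.9]{Sc}.
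\end{itemize}
Now $C$ and $C'$ are equal or disjoint, by Lemma~\ref{lem:apart} in the hyperbolic case. Assume that they are disjoint. By symmetry, we need only prove the first inequality.

The class $(p,0)$ is the restriction of a generator of $H^1(X_J)$. Let $W$ be the JSJ piece of $Y$ containing $C'$, and let $X_k$ be the corresponding piece of $X_J$. Thus $X_k$ is the exterior of $C$ in $W$ if $C\subset W$, and is $W$ otherwise. By additivity of the norm and \eqref{eq:additive}, it is enough to show that the class of each component $P$ of $F_k$ has norm at most $11|\chi(P)|$ in the exterior of $C'$ in $X_k$.

If $W$ is hyperbolic, then so is $X_k$, and hence $\chi(P)<0$. Collapsing a neighbourhood of $C$ to its core, we may apply Lemma~\ref{lem:drill} with $\Gamma=(C\cup C')\cap W$.

If $W$ is Seifert fibred, then $C'$ is an exceptional fibre of $X_k$. So $X_k$ is a torus knot exterior or a cable space, and its base has orbifold Euler characteristic at most $-1/6$. Isotope $P$ to be vertical or horizontal. A vertical surface misses $C'$. A horizontal surface of degree $d$ has $|\chi(P)|\geq d/6$ and meets $C'$ at most $d/2$ times. Puncturing it at these points gives the bound $4|\chi(P)|$.
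\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
By Lemma~\ref{lem:finite} we may assume that $\pi_1(Y)$ is infinite. We claim that $C$ and $C'$, placed as in Proposition~\ref{prop:position}, are isotopic.

Suppose that they are disjoint, and orient them so that $s[C]=s'[C']$. By Proposition~\ref{prop:position} and Lemma~\ref{lem:cable}(2),
\[
|p|\,x(s,-s')\leq s\,x(p,0)+s'x(0,p)\leq22(2g-1)<|p|.
\]
Hence $x(s,-s')=0$. Lemma~\ref{lem:annulus} gives an annulus $A$ which winds $a$ times along $C$ and $b$ times along $C'$, where $a\mid s$ and $b\mid s'$.

Assume that $b\geq2$. A neighbourhood of $A\cup C'$ in $X_J$ is a solid torus, whose frontier is an annulus $A'$ winding $b$ times along it. This annulus is incompressible, as its boundary is essential in $\partial X_J$. It is not boundary-parallel through the solid torus, since $b\geq2$. It is not boundary-parallel on the other side, since $X_J$ is not a solid torus. So $A'$ is essential, and its boundary slope is the meridian or a cabling slope $n$ of $J$ \cite[Lemma~15.26]{BZ}.

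The distance from this slope to $p/(qs^2)$ is $a$. For the meridian we get $a=qs^2$, which contradicts $a\mid s$. For a cabling slope we get $a=|p-qs^2n|$. Then $a$ divides both $s$ and $p$, so $a=1$, which contradicts Lemma~\ref{lem:cable}(3). Thus $b=1$, and by symmetry $a=1$. The annulus $A$ now provides the claimed isotopy.

It follows that $X_J\cong X_{J'}$, and so $J=J'$ \cite{GL89}. It also follows from Lemma~\ref{lem:cable}(1) that $s\equiv\pm s'\pmod p$, and hence that $s=s'$. This is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
Suppose that $S^3_{p/q}(K')\cong S^3_{p/q}(K)$. The knot $K'$ is non-trivial, since every slope characterizes the unknot \cite{KMOS}. The surgery is an L-space, so $p\geq q(2g-1)\geq25(2g-1)$, where $g$ is the larger genus. Write $[\mu_{K'}]=u[\mu_K]$. Both meridians have the same self-linking number, $-q/p\in\Q/\Z$, and so $u^2\equiv1\pmod p$. For the given $p$ this forces $u\equiv\pm1$. Hence $[K'^*]=\pm[K^*]$, and Theorem~\ref{thm:rigidity} applies.
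\end{proof}

\section{Symmetries of the correction terms}\label{sec:mutation}

To apply Theorem~\ref{thm:rigidity} to alternating surgeries, we need homeomorphisms with a prescribed action on homology. We extract them from the proof of Greene's mutation theorem.

Let $D$ be a connected reduced alternating diagram with Tait graph $G$ and double branched cover $\Sigma_2(D)$. We identify the crossings of $D$ with the edge set $E$ of $G$. The crossing arc at $e\in E$ lifts to a knot $\gamma_e\subset\Sigma_2(D)$. Let $\cF$ and $\cC$ be the flow and cut lattices of $G$, which are orthogonal complements in $\Z^E$.

The checkerboard surface $B$ that retracts onto $G$ has $H_1(B)=\cF$. Its Gordon--Litherland form is, up to sign, the pairing on $\cF$. This form presents $H_1(\Sigma_2(D))$ as a quotient of $H_1(S^3\setminus B)=\cF^*$ \cite{GLi}. The crossing arc at $e$ is the co-core of a band of $B$, so $\gamma_e$ is the lift of a meridian of that band. We thus have an identification
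\begin{equation}\label{eq:H1}
H_1(\Sigma_2(D))=\cF^*/\cF=\Z^E/(\cF\oplus\cC),\qquad[\gamma_e]=\pm[e].
\end{equation}

The \textbf{$d$-invariant} of a positive definite lattice $\Lambda$ is a function on the $\Lambda^*/\Lambda$-torsor of characteristic covectors modulo $2\Lambda$. It assigns to each class the minimum of $(\xi\cdot\xi-\operatorname{rk}\Lambda)/4$ over its representatives $\xi$. An isomorphism between functions on torsors means an affine bijection that preserves their values. Ozsv\'ath and Szab\'o proved that, up to an overall sign, the Heegaard Floer correction terms of $\Sigma_2(D)$ are isomorphic to the $d$-invariant of $\cF$ \cite[Theorem~3.4]{OS05}.

Let $\varphi$ be an isomorphism from the $d$-invariant of $\cF$ to minus that of $\cC$. Writing $\varphi$ also for its linear part, we set
\[
\cF\oplus_\varphi\cC=\{v+w\in\cF^*\oplus\cC^*\mid\varphi[v]=[w]\}.
\]

\begin{thm}[{Greene \cite[Propositions~2.7 and~2.8, and \S3]{Gr}}]\label{thm:greene}
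There is such an isomorphism $\varphi_0$ with $\cF\oplus_{\varphi_0}\cC=\Z^E$. For every such isomorphism $\varphi$, the inclusions of $\cF$ and of $\cC$ into $\cF\oplus_\varphi\cC$ extend, respectively, to isometries
\[
\iota_\cF,\ \iota_\cC\colon\Z^E\to\cF\oplus_\varphi\cC.
\]
\end{thm}

\begin{prop}\label{prop:realize}
Suppose that $Y=\Sigma_2(D)$ is irreducible and that $[\gamma_c]$ generates $H_1(Y)$ for some crossing $c$. Let $\psi$ be an affine bijection of $\operatorname{Spin}^c(Y)$ that preserves the correction terms, and let its linear part be multiplication by $u$. Then some orientation-preserving homeomorphism of $Y$ acts on $H_1(Y)$ as multiplication by $\pm u$.
\end{prop}
\begin{proof}
Regard $\psi$ as an automorphism of the $d$-invariant of $\cF$; its linear part is still $u$. Apply Theorem~\ref{thm:greene} to $\varphi=\varphi_0\psi$, and put $T=\iota_\cC^{-1}\iota_\cF$. This is an isometry of $\Z^E$ preserving $\cF$ and $\cC$. Hence $Te=\pm\pi(e)$ for a permutation $\pi$ of $E$. The cycles of $G$ are the minimal supports of non-zero flows, so $\pi$ preserves cycles.

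Let $v+w\in\Z^E$, with $v\in\cF^*$ and $w\in\cC^*$. Then $\iota_\cF(v+w)=v+w'$, where $[w']=\varphi[v]=u[w]$. The map $\iota_\cC^{-1}$ does not change the component $w'$. Projection to $\cC^*/\cC$ is an isomorphism on $\Z^E/(\cF\oplus\cC)$, so $T$ acts on this group as $u$. By \eqref{eq:H1},
\begin{equation}\label{eq:pi}
[\gamma_{\pi(c)}]=\pm u[\gamma_c].
\end{equation}

It remains to realize $\pi$. The graph $G$ is $2$-connected, because $Y$ is irreducible and $D$ is reduced. By the theorems of Whitney and Mohar--Thomassen, as used in \cite[\S4]{Gr}, the cycle-preserving bijection $\pi$ is induced by a sequence of moves on plane graphs leading from $G$ to $G$. Each move is either a homeomorphism of $S^2$, or the regluing by a reflection or half-turn of a disc whose boundary meets the graph in two vertices.

On the associated alternating diagrams, a move of the first kind is induced by an orientation-preserving homeomorphism of $S^3$. A move of the second kind is a Conway mutation, which rotates a ball lying over the disc. This rotation has a lift to the double branched cover of the ball that is a translation on the boundary torus. Absorbing the translation in a collar gives an orientation-preserving homeomorphism between the two double branched covers. For both kinds of move, the lift of each crossing arc goes to the lift of the corresponding crossing arc.

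The composite is a homeomorphism $h$ of $Y$ with $h(\gamma_c)=\gamma_{\pi(c)}$. Since $[\gamma_c]$ generates $H_1(Y)$, equation \eqref{eq:pi} shows that $h_*=\pm u$.
\end{proof}

\section{The structure of $\Salt(K)$}\label{sec:structure}

The last ingredient is McCoy's description of non-integer alternating surgeries.

\begin{thm}[{\cite[Theorem~1.3]{Mc15}; see \cite[Theorems~9.2 and~9.3]{BKM} and their proofs}]\label{thm:mccoy}
Let $p/q>0$ be a non-integer alternating surgery slope for a non-trivial knot $K$. Then there are a knot $K'\in\D$ with $\Delta_{K'}=\Delta_K$ and an alternating diagram $D$ such that
\[
S^3_{p/q}(K)\cong\Sigma_2(D)\cong S^3_{p/q}(K').
\]
Here $D$ is obtained by replacing the unknotting crossing that defines $K'$ with an alternating rational tangle, and this tangle lifts to the surgery solid torus of $K'$.
\end{thm}

\begin{prop}\label{prop:homologous}
In Theorem~\ref{thm:mccoy}, the homeomorphism $S^3_{p/q}(K')\cong S^3_{p/q}(K)$ can be chosen to take $[K'^*]$ to $\pm[K^*]$.
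\end{prop}
\begin{proof}
Identify both surgeries with $Y=\Sigma_2(D)$, which is irreducible by \cite{GL87}. The two crossingless tangles correspond to integer slopes, so our tangle has a crossing. In its standard alternating form it is built from a single crossing $c$ by twisting adjacent endpoints. Hence $\gamma_c$ is the core $K'^*$, and it generates $H_1(Y)$. In particular $c$ is not nugatory. Untwisting nugatory crossings preserves the other crossing arcs, so we may assume that $D$ is reduced.

Both $K$ and $K'$ are L-space knots. For a suitable orientation of $K^*$, the surgery description by $K$ labels $\operatorname{Spin}^c(Y)$ as $\{\mathfrak s_i\}_{i\in\Z/p}$, where $\mathfrak s_{i+1}-\mathfrak s_i$ is Poincar\'e dual to $[K^*]$. For $0\leq i<p$ we have
\[
d(Y,\mathfrak s_i)=d(S^3_{p/q}(U),i)-2t_{\min\{\lfloor i/q\rfloor,\lceil(p-i)/q\rceil\}}(K),
\]
where $U$ is the unknot and the torsion coefficients $t_j(K)$ depend only on $\Delta_K$; see \cite{OS11} and \cite[Proposition~1.6]{NW}. Let $\{\mathfrak s'_i\}$ be the labelling given by $K'$. Since $\Delta_K=\Delta_{K'}$, the affine bijection $\mathfrak s'_i\mapsto\mathfrak s_i$ preserves the correction terms. Its linear part takes $[K'^*]$ to $[K^*]$. Composing our identification with the homeomorphism from Proposition~\ref{prop:realize} completes the proof.
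\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $g=g(K)$. An alternating surgery with $p>0$ is an L-space \cite{OS05}, so $p/q\geq2g-1$. Thus $q\geq25$ implies $p\geq25(2g-1)$, and we may assume the latter inequality. By \cite[Theorem~1.1]{Mc17} we have $p/q\leq4g+3\leq7(2g-1)$, and hence $q\geq4$.

Let $K'\in\D$ be the knot given by Theorem~\ref{thm:mccoy}. It has genus $g$, since the genus of an L-space knot is the degree of its symmetrized Alexander polynomial. By Proposition~\ref{prop:homologous}, the hypotheses of Theorem~\ref{thm:rigidity} hold. Therefore $K=K'\in\D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:structure}]
We have $\Salt(K)\subseteq[N-1,N+1]$ by \cite[Theorem~1.2]{BKM}, and Theorem~\ref{thm:main} bounds the denominators. The sum of Euler's totient function over $1\leq q\leq24$ is $180$. So this interval contains $2\cdot180+1=361$ fractions with denominator at most $24$.
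\end{proof}

\end{document}
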